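# Minimax prediction of species sampling sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** A species sampling model supplies a rule for predicting which species, old or new, will be observed next, and its estimates and credible intervals are computed from that rule. We determine how accurate any such rule can be when nothing is assumed about the population. Given a sample of size $n$, the minimax Kullback–Leibler risk of predicting how $m$ further observations divide among old and new species is of exact order $m(n+m)^{-2/3}$, for all $n$ and $m$. An explicit smoothed Good–Turing rule attains this order, whereas every Gibbs-type prior has worst-case risk of order at least $m$. As $m/n\to\infty$, the minimax risk divided by $m^{1/3}$ converges to a constant, which we identify through a Gaussian model. A single species sampling prior attains this constant. The same prior gives every partition of $n$ observations at least $\exp(-Cn^{1/3})$ times its maximum likelihood. These results close the logarithmic gaps in the problems of pattern redundancy and competitive distribution estimation.

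## 1. Introduction

A sample of size $n$ is drawn from a population with unknown species proportions $p=(p_j)_{j\ge1}$, and one wishes to predict what $m$ further draws will reveal. The names of the species carry no information. The data therefore reduce to the partition $\Pi_n$ of $\{1,\dots,n\}$ in which two indices share a block when they belong to the same species. The number $K_m^{(n)}$ of new species in the additional sample, their frequencies, and the recurrences of the old species are all functions of $\Pi_{n+m}$. We write $P_p$ for probabilities under independent sampling from $p$, and $P_p^n$ for the law of $\Pi_n$.

A *prediction rule* $q$ specifies, for every $t\ge1$, a conditional distribution $q_t(\cdot\mid\Pi_t)$ for $\Pi_{t+1}$. It thus assigns a probability to each existing block and to a new block. In the Bayesian approach one chooses a prior $W$ for $p$, that is, a proper species sampling model [18], and uses the conditional distributions of $P_W=\int P_p\,W(dp)$.

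Favaro, Lijoi and Prünster [6] obtained the conditional limit law of $K_m^{(n)}$, as $m\to\infty$, under the normalized generalized gamma prior. Cerquetti [4] extended it to Gibbs-type priors of positive index. Such results describe what a given prior predicts. They do not say whether the prediction is right, or how well the best prior could do. For point prediction of $K_m^{(n)}$ alone there is a minimax theory [5, 17, 19]. Our subject is the whole predictive distribution.

Define
$$
\rho_t(q,p)=E_p\,\mathrm{KL}\big(P_p(\Pi_{t+1}\in\cdot\mid\Pi_t)\,\big\|\,q_t(\cdot\mid\Pi_t)\big),
\qquad
R_{n,m}=\inf_q\sup_p\sum_{t=n}^{n+m-1}\rho_t(q,p).
$$
By the chain rule, the sum is the expected divergence between the true and the predicted conditional laws of $\Pi_{n+m}$ given $\Pi_n$. The unconditional risk and its pointwise version are
$$
R_n^{(1)}=\inf_Q\sup_p \mathrm{KL}(P_p^n\|Q),
\qquad
R_n^{(\infty)}=\inf_Q\sup_{p,\xi}\log\frac{P_p^n(\xi)}{Q(\xi)},
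$$
where $\xi$ ranges over partitions and $Q$ over their distributions.

Both extremes have been studied in information theory. The quantities $R_n^{(1)}\le R_n^{(\infty)}$ are the average and worst-case *pattern redundancies*. Orlitsky, Santhanam and Zhang [14, 15] placed $R_n^{(\infty)}$ between $(3/2+o(1))n^{1/3}$ and $O(n^{1/2})$. After work of Shamir [20] and Garivier [7], Acharya et al. [1, 2] showed that both redundancies are at least of order $n^{1/3}$ and at most $n^{1/3}$ times a power of $\log n$.

The one-step risk $R_{n,1}$ is the regret in the *competitive distribution estimation* problem of Orlitsky and Suresh [16], who bounded it between $n^{-2/3}$ and $n^{-1/2}$ up to logarithms. Han, Niles-Weed, Shen and Wu [11] reached $n^{-2/3}$ up to logarithmic factors by nonparametric maximum likelihood. These are the sharpest earlier bounds known to us.

We prove three results.

1. For all $n,m\ge1$, one has $R_{n,m}\asymp m(n+m)^{-2/3}$, and one explicit rule attains this order (Theorem 1).
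2. There is a prior $W$, not depending on $n$, such that $P_W^n\ge e^{-Cn^{1/3}}P_p^n$ for every $n$ and $p$ (Theorem 2).
3. The ratios $R_n^{(1)}/n^{1/3}$ and $R_n^{(\infty)}/n^{1/3}$ converge to positive finite constants, for which we give formulas. If $m/n\to\infty$, as in [6], then $R_{n,m}/m^{1/3}$ converges to the first constant and $W$ is asymptotically minimax (Theorem 3).

The main obstacle in Theorem 1 is that the true predictive probabilities are ratios of permanents, which depend on all the observed frequencies. Comparisons between such permutation-invariant rules and rules that treat each count separately appear in [10, 11]. We obtain a local comparison from an exact identity, found by exchanging the counts of two species.

Our rule applies higher-order kernel smoothing, in the manner of Singh [22], to Good's formula [9]. Poisson sampling and the grouping of species on the square-root scale come from [1, 2]. Low nonnegative rank, which we use for Theorem 2, was applied to permanents of this kind in [3].

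Section 2 fixes notation and treats Gibbs-type priors. Section 3 contains the three theorems, and Section 4 records some consequences and open questions.

## 2. Prediction rules and Gibbs-type priors

Logarithms are natural. The letters $c,C$ denote positive absolute constants whose values may change. At sample size $n$, let $N_j$ be the count of species $j$, put $\lambda_j=np_j$, and define
$$
\Phi_k=\#\{j:N_j=k\}\quad(k\ge1),\qquad
S_k=\sum_j\lambda_j\mathbf 1\{N_j=k\}\quad(k\ge0).
$$
The sequence $\Phi=(\Phi_k)$ is the *profile*. Put $\bar S_k=E_p[S_k\mid\Phi]$. Partitions with the same profile are equally likely, and blocks of equal size play symmetric roles. Hence, given $\Pi_n$, the true probabilities of joining a specified block of size $k$ and of opening a new block are
$$
\frac{\bar S_k}{n\Phi_k}\qquad\text{and}\qquad\frac{\bar S_0}{n}. \tag{2.1}
$$

Let $\ell(a,b)=a\log(a/b)-a+b$, with $\ell(0,0)=0$. This function is convex and homogeneous, and
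$$
(\sqrt a-\sqrt b)^2\le \ell(a,b)\le \frac{(a-b)^2}{b},
\qquad
\mathrm{KL}\Big(\mathbf a\,\Big\|\,\frac{\mathbf b}{\sum_i b_i}\Big)\le\sum_i\ell(a_i,b_i), \tag{2.2}
$$
where $\mathbf a$ is a probability vector and $\mathbf b$ a vector of weights. If $X$ is Poisson, or a sum of independent variables in $[0,1]$, Chernoff's bound and (2.2) give
$$
P\big(|\sqrt X-\sqrt{EX}|\ge x\big)\le2e^{-x^2}. \tag{2.3}
$$
For $\pi_k(\lambda)=e^{-\lambda}\lambda^k/k!$ we use the standard bounds
$$
\pi_k(\lambda)\le k^{-1/2}e^{-(\sqrt k-\sqrt\lambda)^2},\qquad
\pi_k(\lambda)\le\lambda^{-1/2},\qquad
\pi_n(n)\ge (e\sqrt n)^{-1}. \tag{2.4}
$$

Write $P',E'$ for the model in which the $N_j$ are independent Poisson variables with means $\lambda_j$.

**Lemma 1.** *Let $B$ be a set of species. The $P_p$-probability that $(N_j)_{j\in B}$ takes specified values, with sum $s$, is at most $e\sqrt n$ times its $P'$-probability. The factor can be replaced by $2e$ if $s\le3n/4$ or $\sum_{j\in B}p_j\le3/4$.*

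*Proof.* The ratio is $\pi_{n-s}(n-\sum_{j\in B}\lambda_j)/\pi_n(n)$, or zero if $s>n$. Apply (2.4). ∎

For a family $\mathcal F$ of laws, identified with their densities, put
$$
\mathcal C_1(\mathcal F)=\inf_Q\sup_{P\in\mathcal F}\mathrm{KL}(P\|Q),
\qquad
\mathcal C_\infty(\mathcal F)=\log\int\sup_{P\in\mathcal F}P.
$$
Then $R_n^{(\alpha)}=\mathcal C_\alpha(\{P_p^n\})$ for $\alpha\in\{1,\infty\}$. For $\alpha=\infty$ this is Shtarkov's formula [21].

We use the following elementary properties. One has $\mathcal C_1\le\mathcal C_\infty$. Neither quantity increases when a fixed Markov kernel is applied to the observation, or when $\mathcal F$ is replaced by its convex hull. Both are subadditive over product families, and $e^{\mathcal C_\alpha}$ is subadditive over unions.

We also use the redundancy–capacity theorem [13]. It states that $\mathcal C_1(\mathcal F)$ is the supremum, over priors on $\mathcal F$, of the mutual information between parameter and observation. On a finite sample space, the optimal $Q$ lies in the closed convex hull of $\mathcal F$.

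Under a Gibbs-type prior of index $\sigma$ [8], the probability of joining a block of size $k$ is proportional to $k-\sigma$. It remains an affine function of $k$ if the parameters, including $\sigma$, are estimated or given a hyperprior. This is enough to rule out uniformly accurate prediction.

**Proposition 1.** *Suppose that under $q$ the probability of joining a block is affine in its size, with coefficients depending arbitrarily on the observed partition. Then, whenever $n+m$ is large enough,*
$$
\sup_p\sum_{t=n}^{n+m-1}\rho_t(q,p)\ge cm.
$$

*Proof.* Let $M=n+m$. Take $M$ species of probability $1/(3M)$ and $M$ of probability $2/(3M)$. Consider a sample size $t\in[M/2,M)$ and put $\tau=t/(3M)$.

For $k\le3$, changing one observation changes $\Phi_k$ and $S_k$ by a bounded amount, so their variances are $O(M)$. The Poisson approximation to their means shows that, with probability tending to one uniformly in $t$, we have $\Phi_k\ge cM$ and
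$$
3M\,\frac{\bar S_k}{t\Phi_k}=2-\frac1{1+2^ke^{-\tau}}+o(1),\qquad k=1,2,3.
$$
The second difference of the limit is bounded away from zero for $\tau\in[1/6,1/3]$. An affine rule therefore errs by at least $c/M$ on at least $cM$ blocks. Pinsker's inequality gives $\rho_t(q,p)\ge c$. At least $m/3$ terms of the sum have $t\ge M/2$. ∎

## 3. Asymptotics of the minimax risk

### 3.1. The order of the risk

We first define a rule $\hat q$. For sample sizes below a sufficiently large absolute constant, it is uniform over the possible outcomes. At a larger sample size $n$, it gives weight $\hat S_0$ to a new block and weight $\hat S_k/\Phi_k$ to each block of size $k$, and then normalizes.

Set $\hat S_k=0$ if $k\ge1$ and $\Phi_k=0$. Otherwise, with $k_0=n^{1/7}$ and $k_1=n^{2/3}$, set
$$
\hat S_k=
\begin{cases}
(k+1)\Phi_{k+1}+k_0,&k<k_0,\\
(k+\hat\mu_k)\Phi_k,&k_0\le k\le k_1,\\
k\Phi_k,&k>k_1.
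\end{cases}
$$
To define $\hat\mu_k$, put
$$
D=k_1/k,\qquad h=D^{-1/8},\qquad H=\lceil h\sqrt k\rceil,\qquad A=\sqrt{12\log(eD)},
$$
and introduce the polynomials
$$
U(z)=\Big(\frac1H\sum_{u=0}^{H-1}z^u\Big)^2,\qquad
w(z)=1-(1-U(z))^5,\qquad v(z)=k(z-1)w(z).
$$
Let $w_u,v_u$ be the coefficients of $w,v$. They vanish for $u>10H$. With $r_u=(k+u)!/(k!\,k^u)$, put
$$
\hat f=\sum_u w_ur_u\Phi_{k+u},\qquad \hat g=\sum_u v_ur_u\Phi_{k+u}.
$$
Then $\hat\mu_k$ is the projection of $\hat g/\hat f$ onto $[-3A\sqrt k,3A\sqrt k]$, and is zero if $\hat f\le0$.

**Theorem 1.** *For all $n,m\ge1$,*
$$
\frac{c\,m}{(n+m)^{2/3}}\le R_{n,m}\le\sup_p\sum_{t=n}^{n+m-1}\rho_t(\hat q,p)\le\frac{C\,m}{(n+m)^{2/3}}.
$$

*Proof.* For the upper bound it suffices to show that $\rho_n(\hat q,p)\le Cn^{-2/3}$ for large $n$. By (2.1) and (2.2),
$$
n\rho_n(\hat q,p)\le\sum_{k\ge0}E_p\,\ell(\bar S_k,\hat S_k). \tag{3.1}
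$$
Steps 1–5 bound this sum by $Cn^{1/3}$. Step 6 proves the lower bound.

*Step 1: large and small counts.* By Jensen's inequality we may replace $\bar S_k$ by $S_k$. By (2.2) and the Cauchy–Schwarz inequality, the terms with $k>k_1$ sum to at most
$$
k_1^{-1}\sum_jE_p(N_j-\lambda_j)^2\le n^{1/3}.
$$

For $k<k_0$, work first under $P'$. By (2.3), outside an event of probability $2ne^{-k_0}$, no species with $\lambda_j>9k_0$ has $N_j\le k_0+1$. Restricted to the other species, $S_k$ and $(k+1)\Phi_{k+1}$ are sums of independent variables in $[0,9k_0]$, and they have the same mean. Hence (2.3) and Lemma 1 show that, with $P_p$-probability at least $1-n^{-3}$,
$$
\big|\sqrt{S_k}-\sqrt{(k+1)\Phi_{k+1}}\big|\le C\sqrt{k_0\log n}\qquad\text{for all }k<k_0.
$$
Either $S_k=\hat S_k=0$ or $\hat S_k\ge k_0$. So (2.2) gives $\ell(S_k,\hat S_k)\le Ck_0\log^2n$ on this event, and $\ell(S_k,\hat S_k)\le Cn^2$ always. These terms sum to at most $Cn^{2/7}\log^2n$.

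*Step 2: preliminary bounds for intermediate counts.* Fix $k\in[k_0,k_1]$. For large $n$,
$$
A\le\sqrt k/6,\qquad h\sqrt k\le H\le2h\sqrt k,\qquad hA\le C.
$$
Put $d_j=|\sqrt{\lambda_j}-\sqrt k|$ and $J=\{j:d_j\le A\}$. For $j\in J$ we have $|\lambda_j-k|\le3A\sqrt k\le k/2$, so $J$ is finite. With $z_j=\lambda_j/k$,
$$
r_u\pi_{k+u}(\lambda_j)=z_j^u\pi_k(\lambda_j),\qquad c\le r_u\le C,\qquad c\le z_j^u\le C \tag{3.2}
$$
for $j\in J$ and $0\le u\le10H$. For every $j$ and the same $u$, the identity $\pi_i(\lambda)=(\lambda/i)\pi_{i-1}(\lambda)$ and (2.4) give
$$
\pi_{k+u}(\lambda_j)\le C\lambda_jk^{-3/2}e^{-d_j^2/2}. \tag{3.3}
$$

Let $\Phi_k^J=\#\{j\in J:N_j=k\}$ and $f=\sum_{j\in J}\pi_k(\lambda_j)$. Lemma 1 gives $E_p\Phi_k^J\le Cf$. Until Step 5, assume that $Hf\ge1$. Define
$$
\mu=\frac1f\sum_{j\in J}(\lambda_j-k)\pi_k(\lambda_j),\qquad \delta_j=\lambda_j-k-\mu.
$$
Then $|\mu|\le3A\sqrt k$, $|\delta_j|\le6A\sqrt k$ for $j\in J$, and $\sum_{j\in J}\delta_j\pi_k(\lambda_j)=0$.

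Call a sum
$$
Z=\sum_{j\in J}\{\chi_j(N_j)-E'\chi_j(N_j)\}
$$
*admissible* if the deterministic functions $\chi_j$ vanish outside $[k,k+10H]$ and are bounded in absolute value by $Ch^{-2}$. Such a sum satisfies
$$
E_p[\Phi_k^JZ^2]\le Ch^{-4}Hf^2. \tag{3.4}
$$
To see this, note that $p_j\le1/6$ on $J$. We can therefore divide $J$ into three groups, each of total probability at most $1/2$. Let $Z^{(i)}$ be the part of $Z$ from group $i$. For $a\in J$, Lemma 1, independence under $P'$ and (3.2) give
$$
E_p\big[\mathbf 1\{N_a=k\}(Z^{(i)})^2\big]
\le CE'\big[\mathbf 1\{N_a=k\}(Z^{(i)})^2\big]
\le C\pi_k(\lambda_a)h^{-4}(Hf+1).
$$
Summing over $a$ and $i$ proves (3.4).

*Step 3: the true predictive probabilities.* For $b\in J$ put
$$
\omega_b=\frac1H\,\mathbf 1\{k\le N_b<k+H\}\,\frac{\pi_k(\lambda_b)}{\pi_{N_b}(\lambda_b)}.
$$
Then $0\le\omega_b\le C/H$ and $E'\omega_b=\pi_k(\lambda_b)$. We claim that
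$$
E_p\Big[\sum_{a,b\in J}\mathbf 1\{N_a=k\}\,\omega_b\,(\delta_a-\delta_b)\,\Big|\,\Phi\Big]=0. \tag{3.5}
$$
Indeed, for $a\ne b$ and a profile $\phi$ of $n$ observations,
$$
P_p(N_a=k,\ N_b=k+u,\ \Phi=\phi)=\pi_k(\lambda_a)\pi_{k+u}(\lambda_b)\Gamma_{ab}.
$$
Here $\pi_n(n)\Gamma_{ab}$ is the $P'$-probability that the other species supply the rest of $\phi$, so $\Gamma_{ab}=\Gamma_{ba}$. After multiplication by $\pi_k(\lambda_b)/\pi_{k+u}(\lambda_b)$, the displayed probability is symmetric in $a,b$. Since $\delta_a-\delta_b$ is antisymmetric, (3.5) follows.

Put
$$
T=\sum_{a\in J}\mathbf 1\{N_a=k\}\delta_a,\qquad F=\sum_{b\in J}\omega_b,\qquad G=\sum_{b\in J}\delta_b\omega_b.
$$
Identity (3.5) reads
$$
fE_p[T\mid\Phi]=E_p[T(f-F)+\Phi_k^JG\mid\Phi].
$$
The sums $Z_1=6A\sqrt k(F-f)$ and $Z_2=G$ are admissible, because $A\sqrt k/H\le A/h\le Ch^{-2}$. As $|T|\le6A\sqrt k\,\Phi_k^J$, we obtain
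$$
|E_p[T\mid\Phi]|\le f^{-1}E_p\big[\Phi_k^J(|Z_1|+|Z_2|)\mid\Phi\big]. \tag{3.6}
$$

*Step 4: the estimated probabilities.* The coefficients of $U$ and of $(z-1)U$ are bounded in absolute value by $H^{-1}$ and $H^{-2}$, respectively. Also $w=U\sum_{i=0}^4(1-U)^i$, and the absolute values of the coefficients of the last sum add to at most 31. Hence
$$
|w_u|\le C/H,\qquad |v_u|\le Ck/H^2.
$$
For $j\in J$, (3.2) gives $|1-U(z_j)|\le CH|z_j-1|\le ChA$. Therefore $|1-w(z_j)|\le C(hA)^5$.

By (3.2), the contributions of $J$ to $\hat f$ and to $\hat g-\mu\hat f$ have respective $P'$-means
$$
f+\sum_{j\in J}\pi_k(\lambda_j)(w(z_j)-1),
\qquad
\sum_{j\in J}\pi_k(\lambda_j)\delta_j(w(z_j)-1).
$$
Let $Y=\#\{j\notin J:k\le N_j\le k+10H\}$. It follows that there are admissible sums $Z_3,Z_4$ with
$$
|\hat g-\mu\hat f|+A\sqrt k\,|\hat f-f|
\le|Z_3|+|Z_4|+CA\sqrt k\,(hA)^5f+Ch^{-2}Y.
$$
We always have $|\hat\mu_k-\mu|\le6A\sqrt k$. Considering separately $\hat f\ge f/2$ and $\hat f<f/2$, we see that $|\hat\mu_k-\mu|$ is also at most $C/f$ times the left side above. Since $\min(a,x+y)^2\le2x^2+2ay$ for nonnegative $a,x,y$,
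$$
(\hat\mu_k-\mu)^2\le C\Big\{\frac{Z_3^2+Z_4^2}{f^2}+kA^{12}h^{10}+\frac{A\sqrt k\,Y}{h^2f}\Big\}. \tag{3.7}
$$

*Step 5: summation.* If $j\notin J$ or $Hf<1$, let $e_j=|\lambda_j-k-\hat\mu_k|$. Otherwise let
$$
e_j=(|Z_1|+|Z_2|)/f+|\hat\mu_k-\mu|.
$$
Since $\hat\mu_k$ is a function of $\Phi$, (3.6) gives
$$
|\bar S_k-\hat S_k|\le E_p\Big[\sum_{j:N_j=k}e_j\,\Big|\,\Phi\Big].
$$
The sum has $\Phi_k$ terms and $\hat S_k\ge k\Phi_k/2$. By (2.2) and the Cauchy–Schwarz inequality,
$$
E_p\,\ell(\bar S_k,\hat S_k)\le\frac2k\,E_p\sum_{j:N_j=k}e_j^2. \tag{3.8}
$$
There are three kinds of contribution to the right side.

(i) By (3.4), the admissible sums contribute at most $Ch^{-4}H/k\le Ch^{-3}k^{-1/2}$. If $Hf<1$, the species in $J$ contribute at most $CA^2f\le CA^2/H$, which satisfies the same bound. Now
$$
\sum_{k\le k_1}h^{-3}k^{-1/2}=n^{1/4}\sum_{k\le k_1}k^{-7/8}\le Cn^{1/3}.
$$

(ii) The middle term of (3.7) contributes at most $CfA^{12}D^{-5/4}\le Cf/D$. Its sum over $k$ is at most
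$$
Cn^{-2/3}\sum_{j,k}k\pi_k(\lambda_j)=Cn^{1/3}.
$$

(iii) For $j\notin J$ we have $e_j^2\le Ckd_j^4$. Lemma 1, applied to pairs of species, gives $E_p[\Phi_k^JY]\le CfE'Y$. By (3.3), the species outside $J$ and the last term of (3.7) together contribute at most
$$
Ck^{-3/2}\sum_{j\notin J}(d_j^4+A/h)\lambda_je^{-d_j^2/2}
\le Cn^{-2/3}k^{-1/2}\sum_j\lambda_je^{-d_j^2/6}.
$$
Here we used $A\le d_j$ and $e^{-d_j^2/6}\le D^{-2}$ for $j\notin J$. Finally, $\sum_{k\ge1}k^{-1/2}e^{-(\sqrt k-\sqrt\lambda)^2/6}\le C$ for every $\lambda$. These terms also sum to at most $Cn^{1/3}$, and the upper bound is proved.

*Step 6: the lower bound.* Put $M=n+m$. Each $R_{n,m}$ is positive, since the populations $(1)$ and $(1/2,1/2)$ predict differently after a one-block sample. We may therefore assume that $M$ is large.

Let $L\ge4$ be a constant to be chosen, and $K=\lfloor(M/(16L^2))^{1/3}\rfloor$. For $\varepsilon$ uniform on $\{0,1\}^K$, set
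$$
p_j=(Lj+\varepsilon_j)^2/M\quad(1\le j\le K),\qquad p_{K+1}=1-\sum_{j\le K}p_j\ge3/4.
$$
Fix a sample size $t\in[M/2,M)$. Let $q_j$ be the probability that $q$ assigns to the block of species $j$, and let $V$ be the total probability of the unseen species. Define
$$
\Lambda(q,p)=E_p\Big[\sum_{j:N_j>0}\ell(p_j,q_j)+\ell(V,q_{\rm new})\Big].
$$
This is the expected logarithmic loss of $q$ minus a term that does not depend on $q$. Hence
$$
\rho_t(q,p)=\Lambda(q,p)-\min_{q'}\Lambda(q',p). \tag{3.9}
$$

Changing $\varepsilon_j$ moves $\sqrt{p_j}$ by $M^{-1/2}$, and $\sqrt{p_{K+1}}$ by at most that amount. The two laws of the labelled sample have Hellinger affinity at least $(1-1/M)^M\ge1/4$. Their common mass is thus at least $1/32$. Since $P_p(N_j=0)\le e^{-L^2/2}$, at least $1/64$ of common mass lies in $\{N_j>0\}$. Assouad's argument and (2.2) give, for every $q$,
$$
E_\varepsilon\Lambda(q,p)\ge K/(256M).
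$$

For known $p$, consider the rule that gives a block of size $k$ the weight $p_i$ minimizing $|\sqrt k-\sqrt{tp_i}|$, and gives a new block weight $1/M$. Put $d=|\sqrt{N_j}-\sqrt{tp_j}|$. Species $j$ receives its correct weight if $d<L/4$. In every case its weight $b$ satisfies $b\ge1/M$ and $|\sqrt b-\sqrt{p_j}|\le3d/\sqrt M$. By (2.2) and (2.3), its expected loss is at most
$$
CM^{-1}E_p[d^4;\,d\ge L/4]\le C/(LM).
$$
Moreover $(E_pV^2)^{1/2}\le\sum_jp_je^{-tp_j/2}\le C/M$, so $E_p\ell(V,1/M)\le C/M$. By (2.2), normalizing the weights does not increase the loss. Thus
$$
\min_{q'}\Lambda(q',p)\le C(K/L+1)/M.
$$

Choose $L$ large. Then (3.9) gives $E_\varepsilon\rho_t(q,p)\ge cM^{-2/3}$. The prior does not depend on $t$, and at least $m/3$ of the integers $t\in[n,M)$ satisfy $t\ge M/2$. Summation completes the proof. ∎

**Remark 1.** Orlitsky and Suresh [16] compare an estimator of a distribution on a known alphabet with the best estimator that knows the distribution up to permutation. By convexity, it suffices to consider estimators that commute with relabelling. These are prediction rules that spread the probability of a new species evenly over the unseen symbols, and their regret is $\rho_n$. The upper bound above applies to every alphabet, with $\hat S_0$ omitted when no symbol is unseen. For large $n$, the lower bound uses at most $n^{1/3}$ symbols. The minimax regret is therefore of exact order $n^{-2/3}$ for every alphabet of size at least $n^{1/3}$.

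### 3.2. A universal species sampling prior

The rule $\hat q$ is not derived from a prior. We now construct a prior that is competitive on every possible sample.

For a finite list $\lambda=(\lambda_j)$ of positive numbers, let $\mathsf P_\lambda$ be the law of the profile of independent Poisson counts with these means. Joining two lists corresponds to convolving these laws. Write $|\lambda|=\sum_j\lambda_j$ and $|\phi|=\sum_kk\phi_k$. Then
$$
\mathsf P_\lambda(\phi)=\pi_n(|\lambda|)\,P_{\lambda/|\lambda|}(\Phi=\phi)\qquad\text{if }|\phi|=n. \tag{3.10}
$$
By a *mixture* we mean a probability mixture of the laws $\mathsf P_\lambda$. Since $P_p^n$ is continuous in $p\in\ell^1$, it suffices in the rest of the section to consider populations with finitely many species.

**Lemma 2.** *There is an absolute constant $C_0$ such that the following holds with $\gamma(N)=C_0\log^2(1+N)$.*

*(a) For integers $b\ge1$ and $N\ge0$, there is a mixture $Q_{b,N}$ such that $\mathsf P_\lambda\le e^{\gamma(N)}Q_{b,N}$ for all $\lambda\in[b^2,(b+1)^2]^N$.*

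*(b) For each integer $M\ge1$, there is a mixture $Q_{0,M}$ such that $\mathsf P_\lambda(\phi)\le e^{\gamma(M)}Q_{0,M}(\phi)$ whenever all $\lambda_j<1$, $|\lambda|\le M$ and $|\phi|\le M$.*

*Proof.* (a) We may assume $N\ge1$. Let $f_\eta$ be the Poisson law of mean $b^2e^{\eta/b}$. The means under consideration have $\eta\in[0,2]$. With $y=(k-b^2)/b$,
$$
f_\eta(k)=f_0(k)e^{\eta y-\psi(\eta)},\qquad \psi(\eta)=b^2(e^{\eta/b}-1-\eta/b),
$$
and $0\le\psi(\eta)\le17$ for $|\eta|\le3$.

Put $y_0=17+\log(2N)$ and $f_\dagger=(f_{-1}+f_3)/2$. For $\eta\in[0,2]$ and $|y|>y_0$, we have $f_\eta\le f_\dagger/N$. With $r_0=\lceil8y_0\rceil$, define
$$
f_\eta^*(k)=\mathbf 1\{|y|\le y_0\}f_0(k)e^{-\eta y_0-\psi(\eta)}\sum_{r=0}^{r_0}\frac{\eta^r(y+y_0)^r}{r!}+\frac{f_\dagger(k)}N.
$$
The relative error from truncating the exponential series is the probability that a Poisson variable of mean at most $4y_0$ exceeds $r_0$. This is at most $e^{4(e-1)y_0-r_0}\le1/(2N)$. Consequently,
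$$
f_\eta\le(1+1/N)f_\eta^*,\qquad f_\eta^*\le f_\eta+f_\dagger/N. \tag{3.11}
$$

Each $f_\eta^*$ is a combination of $r_0+2$ fixed measures with bounded nonnegative coefficients. Expand the product of $N$ such measures and pass to the profile. Each resulting measure depends only on the vector $\nu$ recording how often each fixed measure was selected. There are at most $(N+1)^{r_0+2}$ such vectors. By (3.11),
$$
\mathsf P_\lambda\le e\sum_\nu a_\lambda(\nu)B_\nu,
\qquad
\sum_\nu a_\lambda(\nu)B_\nu\le eQ_\lambda. \tag{3.12}
$$
Here the $B_\nu$ are positive measures not depending on $\lambda$, the coefficients $a_\lambda(\nu)$ are nonnegative and bounded, and $Q_\lambda$ is a mixture.

For each $\nu$, choose $\lambda^\nu$ with $a_{\lambda^\nu}(\nu)\ge\frac12\sup_\lambda a_\lambda(\nu)$. Then
$$
\mathsf P_\lambda\le2e\sum_\nu a_{\lambda^\nu}(\nu)B_\nu\le2e^2\sum_\nu Q_{\lambda^\nu}.
$$
The average of the $Q_{\lambda^\nu}$ has the required property.

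(b) Take $r_0=\lceil\log_2M\rceil+3$. For $x<1$, let $f_x^*(k)=\pi_k(x)$ if $k\le r_0$, and $f_x^*(k)=(x/M)\pi_k(2)$ otherwise. Then
$$
\pi_k(x)\le f_x^*(k)\le\pi_k(x)+(x/M)\pi_k(2).
$$
Since $\prod_j(1+\lambda_j/M)\le e$, (3.12) holds again. The fixed measures are now the point masses at $0,\dots,r_0$ and one measure on $\{k>r_0\}$. The point mass at zero does not affect the profile, so $\nu$ need only record the other types. At most $(M+1)^{r_0+1}$ such vectors contribute on $\{|\phi|\le M\}$. Conclude as in (a). ∎

Put $z(\beta)=\log\sum_{N\ge0}e^{\gamma(N)-\beta N}$. This function is decreasing. It is at most $C\log^2(e/\beta)$ for $\beta\le1$ and at most $Ce^{-\beta}$ for $\beta\ge1$. In particular,
$$
\int_0^\infty z(u^2)\,du<\infty. \tag{3.13}
$$

**Theorem 2.** *There is a proper species sampling prior $W$ such that, for every $n$, every population $p$ and every partition $\xi$ of $\{1,\dots,n\}$,*
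$$
P_W^n(\xi)\ge e^{-Cn^{1/3}}P_p^n(\xi),
\qquad
\mathrm{KL}(P_p^n\|P_W^n)\le R_n^{(1)}+2\log(n+1)+2.
$$

*Proof.* Fix $n$ and put $s=n^{-2/3}$. Independently for each $b\ge1$, choose an integer $N$ with probability
$$
\exp\{\gamma(N)-sb^2N-z(sb^2)\},
$$
and then draw a list from the mixing distribution of $Q_{b,N}$. By the Borel–Cantelli lemma, only finitely many lists are nonempty. Join them with an independent list drawn from the mixing distribution of $Q_{0,n}$. Call the resulting mixture $Q$.

Suppose that $np$ has $n_b$ entries in $[b^2,(b+1)^2)$. Then $\sum_{b\ge1}b^2n_b\le n$. Convolving the inequalities of Lemma 2 and using (3.13), we obtain, for $|\phi|=n$,
$$
\mathsf P_{np}(\phi)\le\exp\Big\{\gamma(n)+sn+\sum_{b\ge1}z(sb^2)\Big\}Q(\phi)\le e^{Cn^{1/3}}Q(\phi).
$$
Let $W_n$ be the law of the normalized random list, with an arbitrary population substituted for the empty list. By (3.10) and (2.4), $P_p^n\le e\sqrt n\,e^{Cn^{1/3}}P_{W_n}^n$.

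The distribution attaining $R_n^{(1)}$ is strictly positive on the finite set of partitions and lies in the closed convex hull of the $P_p^n$. Hence some prior $W_n^*$ satisfies $\sup_p\mathrm{KL}(P_p^n\|P_{W_n^*}^n)\le R_n^{(1)}+1$. Both assertions hold for
$$
W=\sum_{n\ge1}\frac{W_n+W_n^*}{2n(n+1)}.
$$
∎

### 3.3. The limiting constants

The square root of a large Poisson count is approximately normal with variance $1/4$. Accordingly, for integers $L\ge1$ and $N\ge0$, consider the *unordered* sample of $N$ independent normal variables with variance $1/4$ and arbitrary means in $[0,L]$. Let $\mathcal C_\alpha(L,N)$ be the value of $\mathcal C_\alpha$ for this family. For $\beta>0$ and $\alpha\in\{1,\infty\}$, define
$$
\Xi_\alpha(L,\beta)=\sum_{N\ge0}e^{\mathcal C_\alpha(L,N)-\beta N},
\qquad
\mathcal P_\alpha(\beta)=\lim_{L\to\infty}\frac{\log\Xi_\alpha(L,\beta)}L,
$$
and
$$
\kappa_\alpha=3\Big(\frac12\int_0^\infty\mathcal P_\alpha(u^2)\,du\Big)^{2/3}.
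$$

**Theorem 3.** *The limits $\mathcal P_\alpha$ exist, $0<\kappa_1\le\kappa_\infty<\infty$, and*
$$
\frac{R_n^{(1)}}{n^{1/3}}\to\kappa_1,\qquad\frac{R_n^{(\infty)}}{n^{1/3}}\to\kappa_\infty.
$$
*If $m/n\to\infty$, with $n$ fixed or varying, then $R_{n,m}/m^{1/3}\to\kappa_1$. The worst-case risk of the prediction rule of $W$, divided by $m^{1/3}$, has the same limit.*

*Proof.* We omit $\alpha$ when an argument applies to both values.

*Step 1: one interval.* For an integer $a\ge1$, let $\mathcal C^a(L,N)$ be the value of $\mathcal C$ for the family $\{\mathsf P_\lambda:\lambda\in[a^2,(a+L)^2]^N\}$. Define $\Xi^a$ from $\mathcal C^a$ as above. Divide the interval into unit pieces on the square-root scale, specify how many means fall in each piece, and observe the pieces separately. Lemma 2 and the properties listed in Section 2 give
$$
0\le\log\Xi^a(L,\beta)\le Lz(\beta). \tag{3.14}
$$

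Encode a count $k$ by $y=(k+U-a^2)/(2a)$, where $U$ is an independent uniform variable on $(0,1)$. This neither adds nor loses information. For the mean $(a+\vartheta)^2$, Stirling's formula shows that the density of $y$ converges, as $a\to\infty$, to the $N(\vartheta,1/4)$ density $\varphi_\vartheta(y)$, uniformly in $\vartheta\in[0,L]$.

These densities are bounded by $C_Le^{-|y|}$. This follows from (2.4) and the identity
$$
\pi_k(\lambda)e^{tk}=e^{\lambda(e^t-1)}\pi_k(\lambda e^t),\qquad t=\pm1/(2a).
$$
Dominated convergence therefore applies to the supremum of the symmetrized product densities. It also applies to mutual information, uniformly over priors, because $x\log x$ is uniformly continuous and $O(\sqrt x)$ on bounded intervals. Hence
$$
\mathcal C^a(L,N)\to\mathcal C(L,N)\qquad(a\to\infty). \tag{3.15}
$$

Using (3.14) at $\beta/2$ to dominate the series, we get $\Xi^a\to\Xi$ locally uniformly in $\beta>0$. Thus $\Xi$ also satisfies (3.14). Dividing an interval into two pieces shows that $\Xi$ is submultiplicative in $L$. It follows that $\mathcal P$ exists, is convex, and satisfies $0\le\mathcal P\le z$. By (3.13), the integral $I=\int_0^\infty\mathcal P(u^2)\,du$ is finite.

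*Step 2: reduction to Poisson sampling.* For $M\ge1$, put $M'=\lfloor M+M^{2/3}\rfloor$. Consider the family $\{\mathsf P_\lambda:|\lambda|\le M\}$, with all profiles satisfying $|\phi|>M'$ replaced by a single symbol. Let $\mathcal C^*(M)$ be the value of $\mathcal C$ for this censored family.

By (3.10), the family lies in the convex hull of the families with fixed sample sizes $0,\dots,M'$ and one point mass. Since $R_n^{(\alpha)}$ is nondecreasing,
$$
\mathcal C_\alpha^*(M)\le R_{M'}^{(\alpha)}+\log(M'+2).
$$
In the other direction, (3.10) gives $R_n^{(\infty)}\le\mathcal C_\infty^*(n)+\log(e\sqrt n)$. For $\alpha=1$, take $|\lambda|=M=n+n^{2/3}$. The sample size is independent of $p$ and lies in $[n,M']$ with probability tending to one. The redundancy–capacity theorem gives $\mathcal C_1^*(M)\ge(1-o(1))R_n^{(1)}$.

It thus suffices to prove that $\mathcal C^*(M)/M^{1/3}\to\kappa$.

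*Step 3: the upper bound.* Group the means into those below 1 and those with $\sqrt{\lambda_j}\in[a,a+L)$, where $a=1,1+L,1+2L,\dots$. By Lemma 2(b), the censored profile of the first group has $\mathcal C\le\gamma(M')+\log2$. The sizes $n_a$ of the other groups satisfy $\sum_aa^2n_a\le M$. Summing over the possible sizes gives, for every $s>0$,
$$
\mathcal C^*(M)\le\gamma(M')+\log2+sM+\sum_a\log\Xi^a(L,sa^2).
$$
Take $s=\tau M^{-2/3}$. By Step 1 and dominated convergence,
$$
\limsup_{M\to\infty}\frac{\mathcal C^*(M)}{M^{1/3}}\le\tau+\frac1L\int_0^\infty\log\Xi(L,\tau u^2)\,du.
$$
As $L\to\infty$, the right side tends to $\tau+\tau^{-1/2}I$. Its infimum over $\tau$ is $3(I/2)^{2/3}=\kappa$. Together with the lower bound of Theorem 1, this also proves that $I>0$.

*Step 4: a family for the lower bound.* Put
$$
\Psi_L(\beta)=\max_{N\ge0}\{\mathcal C(L,N)-\beta N\},
$$
and let $N_L(\beta)$ be the smallest maximizer. For $0<\epsilon<1$,
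$$
\Psi_L(\beta)\le\log\Xi(L,\beta)\le\Psi_L((1-\epsilon)\beta)-\log(1-e^{-\epsilon\beta}).
$$
Since $\mathcal P$ is continuous, $\Psi_L/L\to\mathcal P$. Thus $I_L=\int_0^\infty\Psi_L(u^2)\,du$ satisfies $I_L/L\to I$.

The function $N_L$ is nonincreasing, and $\Psi_L'=-N_L$ almost everywhere. Integration by parts gives
$$
\int_0^\infty u^2N_L(\tau u^2)\,du=\frac{I_L}{2\tau^{3/2}},
\qquad
\int_0^\infty\mathcal C(L,N_L(\tau u^2))\,du=\frac{3I_L}{2\tau^{1/2}}. \tag{3.16}
$$
Comparing $\Psi_L(\beta)$ with $\Psi_L(\beta/2)$ also gives
$$
\beta N_L(\beta)\le2Lz(\beta/2),\qquad \mathcal C(L,N_L(\beta))\le3Lz(\beta/2). \tag{3.17}
$$

Fix $\tau>(I/2)^{2/3}$ and $\delta\in(0,1)$, and then take $L$ large. Put $g=\lceil\sqrt L\rceil$ and $L'=L+2g$. For each multiple $a$ of $L'$ in $[\delta M^{1/3},M^{1/3}/\delta]$, take
$$
n_a=N_L(\tau a^2M^{-2/3})
$$
species with arbitrary means in $[a^2,(a+L)^2]$. By (3.17), $n_a\le C_{\delta,\tau}L$. By (3.16), $\sum_a(a+L')^2n_a\le M$ for large $M$, so these lists belong to the family of Step 2.

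Associate with group $a$ the window of counts $\{k:a-g\le\sqrt k<a+L+g\}$. The windows are disjoint. We claim that, for large $L$ and then large $M$,
$$
\mathcal C^*(M)\ge\sum_a\{\mathcal C(L,n_a)-3\}. \tag{3.18}
$$

*Step 5: proof of (3.18).* First let $\alpha=\infty$. Restrict the sum defining $e^{\mathcal C_\infty^*(M)}$ to profiles consisting of exactly $n_a$ counts in each window. These profiles are not censored. Retain only the terms in which each group produces the counts in its own window. This bounds the sum from below by a product over $a$.

By Step 1, a factor with $n_a=N\ge1$ converges to the part of
$$
e^{\mathcal C_\infty(L,N)}=\frac1{N!}\int_{\mathbb R^N}\sup_{\vartheta\in[0,L]^N}\operatorname{per}\big[\varphi_{\vartheta_j}(y_i)\big]\,dy
$$
that comes from $[-g,L+g]^N$. Expanding the permanent along a row with $y_i\notin[-g,L+g]$ bounds the omitted part by $2Ne^{-g^2}e^{\mathcal C_\infty(L,N-1)}$. Keeping one term in a row expansion shows that $e^{\mathcal C_\infty(L,N-1)}\le Ne^{\mathcal C_\infty(L,N)}$. The omitted fraction is therefore at most $2N^2e^{-g^2}\le1/2$. This proves (3.18) for $\alpha=\infty$.

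Now let $\alpha=1$, and write $\mathcal I$ for mutual information. Let $\lambda^a$ be the list of means in group $a$, and $Y_a$ the profile of that group. Give the $\lambda^a$ independent priors such that
$$
\mathcal I(\lambda^a;Y_a)\ge\mathcal C_1(L,n_a)-1.
$$
This is possible by (3.15). Let $Y_a'$ be the part of the observed profile in window $a$, defined arbitrarily if the observation is censored. Independence of the priors gives
$$
\mathcal C_1^*(M)\ge\sum_a\mathcal I(\lambda^a;Y_a').
$$
By (2.3), summed over all groups, $P(Y_a'\ne Y_a)\le C_{\delta,\tau}Le^{-g^2}$ for large $M$.

Let $\iota(\lambda^a,y)$ be the logarithm of the posterior density of $\lambda^a$ given $Y_a=y$, relative to the prior. Set it to zero for impossible $y$. The variational lower bound for mutual information, applied to the average of this posterior and the prior, gives
$$
\begin{aligned}
\mathcal I(\lambda^a;Y_a')
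&\ge E\,\iota(\lambda^a,Y_a')_+-\log2\\
&\ge \mathcal I(\lambda^a;Y_a)-E[\iota(\lambda^a,Y_a)_+;\,Y_a'\ne Y_a]-\log2.
\end{aligned}
$$
Put $b=\mathcal C_\infty^a(L,n_a)$, which is at most $C_{\delta,\tau}L$ by (3.14). We have $Ee^{\iota(\lambda^a,Y_a)}\le e^b$ and $\iota_+\le b+e^{\iota-b}$. The last expectation in the display is therefore at most $bP(Y_a'\ne Y_a)+1$. For large $L$ this yields $\mathcal I(\lambda^a;Y_a')\ge\mathcal I(\lambda^a;Y_a)-2$, which proves (3.18).

*Step 6: conclusion.* Divide (3.18) by $M^{1/3}$. Let $M\to\infty$, then $L\to\infty$, and then $\delta\to0$. By (3.16), with (3.17) controlling the omitted range of $u$ uniformly in $L$,
$$
\liminf_{M\to\infty}\frac{\mathcal C^*(M)}{M^{1/3}}\ge\frac{3I}{2\tau^{1/2}}.
$$
As $\tau\downarrow(I/2)^{2/3}$, the right side tends to $\kappa$. This proves the two unconditional limits.

Finally, let $q^W$ be the prediction rule of $W$. The chain rule and Theorem 2 give
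$$
R_{n+m}^{(1)}-R_n^{(1)}\le R_{n,m}\le\sup_p\sum_{t=n}^{n+m-1}\rho_t(q^W,p)\le R_{n+m}^{(1)}+2\log(n+m+1)+2.
$$
Both ends are $(\kappa_1+o(1))m^{1/3}$ when $m/n\to\infty$. ∎

**Remark 2.** In the integral of Step 5, restrict to $y\in[0,L]^N$, take $\vartheta_i=y_i$, and keep only the diagonal term of the permanent. This gives $\mathcal P_\infty(\beta)\ge\sqrt{2/\pi}\,e^{-\beta}$, and hence $\kappa_\infty\ge3/2$. The lower bound of [15] is thus recovered from the diagonal term of the exact formula.

## 4. Concluding remarks

Theorem 1 yields prediction intervals that need no assumption on the population. Suppose that a set has conditional probability at least $1-\epsilon$ under $\hat q$ of containing $K_m^{(n)}$, or any other function of $\Pi_{n+m}$. By Pinsker's inequality, its frequentist coverage is at least $1-\epsilon-C\sqrt m\,n^{-1/3}$ for every $p$. The Kullback–Leibler risk of the whole predictive distribution can be made to vanish uniformly if and only if $m=o(n^{2/3})$.

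Theorem 2 also controls the posterior distribution. Let $T(p)$ be any functional of the ranked proportions, and suppose that some estimator satisfies $P_p(|\hat T(\Pi_n)-T(p)|>\epsilon)\le\delta$ for all $p$. Then, for every $p$,
$$
E_p\,W\big(p':|T(p')-T(p)|>2\epsilon\mid\Pi_n\big)\le\delta\big(1+e^{Cn^{1/3}}\big).
$$
Indeed, whenever $\hat T$ is accurate for $p$, it is inaccurate for every $p'$ in the displayed set. Replacing $P_p^n$ by $e^{Cn^{1/3}}P_W^n$ on that event and applying Bayes' formula gives the bound. For comparison, the corresponding guarantee for profile maximum likelihood in [12] is $\delta^{1-a}\exp(C_an^{1/3+a})$, for any $a>0$.

Several questions remain. The constants $\kappa_1$ and $\kappa_\infty$ are characterized here but not evaluated, and we have not found the sharp constant when $m=O(n)$. The prior $W$ attains the minimax order for $m\ge n$. We do not know whether a single prior can also match the one-step bound of $\hat q$ at every sample size. By Proposition 1, no mixture of Gibbs-type priors can do so.
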